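\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\czf}{\mathsf{CZF}}
\newcommand{\izf}{\mathsf{IZF}}
\newcommand{\zf}{\mathsf{ZF}}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\sep}{\mathsf{Sep}}
\newcommand{\acft}{\mathsf{AC}_{\mathrm{FT}}}
\newcommand{\lpoft}{\mathsf{LPO}_{\mathrm{FT}}}
\newcommand{\rcft}{\mathsf{RC}_{\mathrm{FT}}}
\newcommand{\rcw}{\mathsf{RC}_{\omega}}
\newcommand{\EM}{\mathsf{EM}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mb}{\mathbf}
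\newcommand{\fo}{\Vdash_{tr}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\fun}{Fun}
\DeclareMathOperator{\ps}{\mathcal{P}}

\title[The rule of countable choice in set theory]{The rule of countable choice fails in intuitionistic Zermelo--Fraenkel set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03F50; Secondary: 03E70, 03E25, 03E40}

\begin{document}

\begin{abstract}
The rule of countable choice leads from a proof of $\forall n\in\omega\,\exists y\,\varphi(n,y)$ to a proof that a choice function exists. It is admissible in intuitionistic higher order logic, and it is admissible in $\izf$ (Intuitionistic Zermelo--Fraenkel set theory) when $y$ ranges over a finite type. Assuming only that $\zf$ is consistent, we show that the unrestricted rule is not admissible in $\izf$. The conclusion of our counterexample stays unprovable when choice and excluded middle for finite type arithmetic are added. In contrast, the rule is admissible when $\omega$ is replaced by its power set. The proof uses generic realizability with truth over a partial combinatory algebra containing the objects of finite type. Truth and realizers are taken from the constructible universe, and names from a class generic extension of it.
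\end{abstract}

\maketitle

\section{Introduction}

An intuitionistic theory that does not prove a choice principle is often closed under the corresponding rule. Two such rules are the {\em rule of choice in finite types} and the {\em rule of countable choice}:
\begin{align*}
\rcft &\qquad \frac{\forall x^\sigma\,\exists y^\tau\,\varphi(x,y)}{\exists f^{\sigma\tau}\,\forall x^\sigma\,\varphi(x,f(x))}\\[1ex]
\rcw &\qquad \frac{\forall n\in\omega\,\exists y\,\varphi(n,y)}{\exists f\,(f\text{ is a function on }\omega\land\forall n\in\omega\,\varphi(n,f(n)))}
\end{align*}
In the first rule $\sigma$ and $\tau$ are finite types over the natural numbers. In the second, $y$ is an arbitrary set or, in a typed theory, a variable of any type, power types included. The following is known.

\begin{theorem}\label{known}\leavevmode
\begin{itemize}
\item[(i)] Finite type arithmetic $\mathsf{HA}^\omega$ is closed under $\rcft$ \cite{T73}.
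\item[(ii)] Intuitionistic higher order logic with natural numbers is closed under $\rcw$ \cite{FLS26}.
\item[(iii)] Both $\czf$ (Constructive Zermelo--Fraenkel set theory) and $\izf$ are closed under $\rcft$ \cite{FNR}.
\end{itemize}
\end{theorem}

Part (ii) says that the natural numbers object of the free topos is projective. Lambek and Scott \cite{LS86} credit it to Friedman and \v{S}\v{c}edrov and to Makkai. A full proof based on Makkai's notes, covering dependent choice as well, was recently given by Forssell, Lumsdaine and Swan. Part (iii) is due to Frittaion, Nemoto and Rathjen.

These results leave open whether $\izf$ is closed under $\rcw$, and we know of no earlier answer. One might expect it to be. The theory has the disjunction and numerical existence properties and is closed under Church's rule \cite{B85,R05}, and Uftring \cite{U26} has now shown that it admits an independence of premise rule left open in \cite{FNR}. We show that the answer is negative. Below, $\sep$ is Full Separation, $\acft$ is the axiom of choice in finite types, and $\lpoft$ is the principle of omniscience in finite types (Section \ref{ist}).

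\begin{theorem}[see Theorem \ref{failure}]\label{Main}
Assume that $\zf$ is consistent. There is a formula $\varphi(n,y)$, with no other free variables, such that:
\begin{itemize}
\item[(i)] $\czf+\sep\vdash\forall n\in\omega\,\exists y\,\varphi(n,y)$;
\item[(ii)] $\izf+\acft+\lpoft$ does not prove that there is a function $f$ on $\omega$ with $\forall n\in\omega\,\varphi(n,f(n))$.
\end{itemize}
Hence no theory between these two is closed under $\rcw$. In particular, $\izf$ is not.
\end{theorem}

So the restriction on $y$ in Theorem \ref{known}(iii) cannot be dropped, and Theorem \ref{known}(ii) does not extend to $\izf$. It is the hypothesis $n\in\omega$ in the premise that causes the failure. Without such a hypothesis, choice functions exist on every set.

\begin{theorem}[see Theorem \ref{positive}]\label{Second}\leavevmode
\begin{itemize}
\item[(i)] If $\izf\vdash\forall x\,\exists y\,\varphi(x,y)$, then $\izf$ proves that on every set $I$ there is a function $f$ with $\forall x\in I\,\varphi(x,f(x))$.
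\item[(ii)] $\izf$ is closed under the rule obtained from $\rcw$ by putting $\ps(\omega)$ in place of $\omega$.
\end{itemize}
\end{theorem}

Our counterexample uses Full Separation, and its witnesses are not confined to a set given in advance. We therefore do not settle the next two questions.

\begin{problem}
Is $\czf$ closed under $\rcw$?
\end{problem}

\begin{problem}
Is $\izf$ closed under $\rcw$ when $y$ ranges over $\ps(\omega)$?
\end{problem}

\subsection{Realizability with truth in an inner model}

Generic realizability for extensional set theory is due to McCarty \cite{M84}, and its combination with truth to Rathjen \cite{R05}. In Rathjen's structure every name carries an actual set, which we call its {\em label}, and whatever is realized about names is true of their labels. The idea of \cite{FNR} is to put all objects of finite type into the algebra of realizers. A realizer of $\forall x^\sigma\,\exists y^\tau\,\varphi$ then computes the labels of the witnesses, and so determines a choice function.

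We use this interpretation with one change. The labels and the algebra are taken from $L$, while names may be nonconstructible. For witnesses of finite type the argument of \cite{FNR} still works, since a function computed by a constructible realizer is constructible. A witness supplied by Collection is not computed, and we exploit the difference.

The interpretation can define a class $\Gamma$ of cardinals of the ambient universe. By Collection, for every $x$ there is a $y$ whose label is separated from that of $x$ by an element of $\Gamma$. So there are chains of such steps of every finite length. The label of a sequence of these chains would give a countable set in $L$ that is interleaved with infinitely many elements of $\Gamma$. In the final section we construct, by class forcing, a universe in which there is no such set.

\subsection{Comparison with other approaches}

The proof of Theorem \ref{known}(ii) formalizes the existence property for fragments of the theory and picks the least witnessing term for each $n$. This route is closed for $\izf$, because Friedman and \v{S}\v{c}edrov \cite{FS85} showed that $\izf$ lacks the existence property. Swan \cite{S14} showed the same for $\czf$. These theorems do not decide $\rcw$, whose conclusion does not ask for a definable function. Indeed, Theorem \ref{Second} holds in spite of them.

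The paper \cite{FS85} is nevertheless the closest precedent for our negative result. From it come the use of a model with two levels and the idea that Collection, combined with Full Separation, produces witnesses that cannot be made canonical. Kripke models of $\izf$ with classical models at their end nodes also appear in Passmann \cite{P20}. Our way of defining $\Gamma$, which lets a fixed sentence play the part of falsity, is a semantic form of Friedman's translation \cite{F78}. The forcing is an iteration of club shooting in the tradition of Abraham and Shelah \cite{AS83}. Theorem \ref{Second} is a set-theoretic counterpart of the existence property with parameters of power type in \cite{LS86}.

\section{Intuitionistic set theory}\label{ist}

We use intuitionistic first order logic with $\in$ and $=$, and read $\neg\varphi$ as $\varphi\to\bot$. Bounded quantifiers are primitive, and their usual definitions count as logical axioms. The theory $\izf$ consists of Extensionality, Pairing, Union, Infinity, Powerset and the following schemes, for all formulas $\varphi$.

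\noindent\textbf{Full Separation} ($\sep$)\textbf{:} $\exists y\,\forall u\,(u\in y\leftrightarrow u\in x\land\varphi(u))$.

\noindent\textbf{Collection:} $\forall u\in x\,\exists v\,\varphi(u,v)\to\exists y\,\forall u\in x\,\exists v\in y\,\varphi(u,v)$.

\noindent\textbf{Set Induction:} $\forall x\,(\forall u\in x\,\varphi(u)\to\varphi(x))\to\forall x\,\varphi(x)$.

The theory $\czf+\sep$ is a subtheory of $\izf$. It proves all of these axioms except Powerset, and it proves that function spaces exist.

\subsection{Finite types}

The finite types are generated from $o$ by passing from $\sigma,\tau$ to $\sigma\tau$. Put $F_o=\omega$, let $F_{\sigma\tau}$ be the set of functions from $F_\sigma$ to $F_\tau$, and let $\F$ be the union of these pairwise disjoint sets. A variable $x^\sigma$ ranges over $F_\sigma$. We write $\fun(g,u,v)$ for ``$g$ is a function from $u$ to $v$''. The two schemes in Theorem \ref{Main} are
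\begin{align*}
\acft&\qquad \forall x^\sigma\,\exists y^\tau\,\varphi(x,y)\to\exists f^{\sigma\tau}\,\forall x^\sigma\,\varphi(x,f(x)),\\
\lpoft&\qquad \forall f^{\sigma o}\,(\exists x^\sigma\, f(x)=0\ \lor\ \forall x^\sigma\, f(x)\neq0).
\end{align*}
Together they imply that quantification over a finite type preserves decidability. They therefore yield Markov's principle, and excluded middle for all formulas of finite type arithmetic.

\section{Partial combinatory algebras}

For partial combinatory algebras (pca's), $\lambda$-abstraction and the recursion theorem we refer to \cite[VI.2]{B85}. Our pca's come with numerals $\bar n$, successor and predecessor combinators, and a combinator $\mb d$ for definition by cases on numerals. We write $\mb 0,\mb 1$ for $\bar0,\bar1$, $\mb p$ for the pairing combinator, and $a_0,a_1$ for the projections of $a$.

\begin{definition}[\cite{FNR}]
A {\em reflexive pca over $\F$} is a pca $A$ with an injection $x\mapsto\bar x$ of $\F$ into $A$, extending the assignment of numerals, and with elements $\mb i_{\sigma\tau}$, such that for all $f\in F_{\sigma\tau}$ and $a\in A$:
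\begin{itemize}
\item $\bar f\bar x=\overline{f(x)}$ for all $x\in F_\sigma$;
\item if $a\bar x=\overline{f(x)}$ for all $x\in F_\sigma$, then $\mb i_{\sigma\tau}a=\bar f$.
\end{itemize}
\end{definition}

Such an algebra is constructed within $\czf$ in \cite[Section 9]{FNR}.

\begin{remark}
We need one only in $\zfc$, where a variant of Engeler's graph model \cite{En81} also serves. Fix a regular $\kappa>|\F|$ and a set $B$ that is the disjoint union of (copies of) $\F$ and $[B]^{<\kappa}\times B$. On $A=\ps(B)$ put $\bar x=\{x\}$ and
\[ ac=\{b\mid\exists u\subseteq c\ (u,b)\in a\}\cup\bigcup_{\sigma,\tau}\{f(x)\mid f\in a\cap F_{\sigma\tau},\ x\in c\cap F_\sigma\}. \]
Call a map $A^n\to A$ continuous if each of its values is the union of its values at subsets of size $<\kappa$ of the arguments. Application is continuous, continuous maps are closed under composition, and each is represented in $A$ by its iterated graph. This gives all the combinators. In particular, $\mb i_{\sigma\tau}$ represents $a\mapsto\{f\in F_{\sigma\tau}\mid\forall x\in F_\sigma\ f(x)\in a\bar x\}$.
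\end{remark}

\section{Realizability with truth}

\subsection{Labels and names}

The interpretation depends on a pca $A$, a set $I$ and a class $M$. We treat two cases together:
\begin{itemize}
\item the ambient theory is $\zfc$, $M=L$, and $I$ is a singleton (for Theorem \ref{Main});
\item the ambient theory is $\izf$, $M=V$, and $I$ is arbitrary (for Theorem \ref{Second}).
\end{itemize}
In both cases $M$ is transitive, it satisfies $\izf$, and every subset of $M$ is included in an element of $M$. This section uses nothing else about $M$, and its reasoning is intuitionistic.

\begin{definition}[names]
A {\em label} is a function from $I$ to $M$. {\em Names} are generated inductively as follows. A pair $x=\pair{x^\circ,x^*}$ is a name if $x^\circ$ is a label and $x^*$ is a set of pairs $\pair{a,u}$ such that $a\in A$, $u$ is a name, and $u^\circ(i)\in x^\circ(i)$ for all $i\in I$.
\end{definition}

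In particular, $\pair{\ell,\emptyset}$ is a name for every label $\ell$.

\begin{notation}
If $\varphi(x_1,\dots,x_k)$ has names as parameters, then $\varphi^\circ$ is the statement
\[ \forall i\in I\ \varphi^M(x_1^\circ(i),\dots,x_k^\circ(i)). \]
\end{notation}

\subsection{Defining realizability}

Apart from the meaning of $\varphi^\circ$, the clauses are essentially those of \cite{R05}. Saying that a term realizes a formula includes saying that the term is defined.

\begin{definition}[realizability with truth]
Nothing realizes $\bot$. The other clauses are as follows, the first two being given by recursion on names.
\begin{align*}
a&\fo x\in y &&\Leftrightarrow&& \exists z\,(\pair{a_0,z}\in y^*\land a_1\fo x=z)\\
a&\fo x=y &&\Leftrightarrow&& x^\circ=y^\circ\land a_0{\downarrow}\land a_1{\downarrow}\land\forall\pair{b,z}\in x^*\,(a_0b\fo z\in y)\\
&&&&&\qquad\land\forall\pair{b,z}\in y^*\,(a_1b\fo z\in x)\\
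a&\fo\varphi\land\psi &&\Leftrightarrow&& a_0\fo\varphi\land a_1\fo\psi\\
a&\fo\varphi\lor\psi &&\Leftrightarrow&& (a_0=\mb0\land a_1\fo\varphi)\lor(a_0=\mb1\land a_1\fo\psi)\\
a&\fo\varphi\to\psi &&\Leftrightarrow&& (\varphi\to\psi)^\circ\land\forall b\,(b\fo\varphi\to ab\fo\psi)\\
a&\fo\forall u\in x\,\varphi &&\Leftrightarrow&& (\forall u\in x\,\varphi)^\circ\land\forall\pair{b,u}\in x^*\,(ab\fo\varphi)\\
a&\fo\exists u\in x\,\varphi &&\Leftrightarrow&& \exists u\,(\pair{a_0,u}\in x^*\land a_1\fo\varphi)\\
a&\fo\forall u\,\varphi &&\Leftrightarrow&& a\fo\varphi\text{ for every name }u\\
a&\fo\exists u\,\varphi &&\Leftrightarrow&& a\fo\varphi\text{ for some name }u
\end{align*}
A formula is {\em realized} if some $a\in A$ realizes it.
\end{definition}

\begin{lemma}[truth]\label{truth}
If $\varphi$ is realized, then $\varphi^\circ$.
\end{lemma}
\begin{proof}
Use induction on $\varphi$. For membership, recall that $\pair{b,z}\in y^*$ implies $(z\in y)^\circ$. For $\forall u\,\varphi$, apply the induction hypothesis to the names $\pair{\ell,\emptyset}$ with $\ell$ constant. The other cases are immediate.
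\end{proof}

\subsection{Soundness}

\begin{theorem}[soundness]\label{sound}
For every sentence $\varphi$ provable in $\izf$ there is a closed application term $\mb e$ such that the ambient theory proves $\mb e\fo\varphi$.
\end{theorem}
\begin{proof}
We follow \cite{M84,R05}. Each side condition $\psi^\circ$ below follows from the definitions of the labels, from Lemma \ref{truth} applied to the realized hypotheses, and from the fact that $M$ satisfies $\izf$. We leave these conditions tacit.

{\em Logic.} The axioms and rules for the connectives and the unbounded quantifiers have their usual realizers. For equality, choose $\mb u$ by the recursion theorem so that $\mb ub\simeq\mb pb(\mb p\mb u\mb u)$, and put $\mb r=\mb p\mb u\mb u$. By induction on $x$ we get $\mb r\fo x=x$. Hence $\mb pb\mb r\fo u\in x$ whenever $\pair{b,u}\in x^*$. If $a\fo x=y$, then $a^-=\mb pa_1a_0$ realizes $y=x$. Next choose $\mb t$ so that
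\[ \mb tab\simeq\mb p\,(\lambda c.\,m(a_0c,b))\,(\lambda c.\,m(b_1c,a^-)), \]
where $m(c,b)$ abbreviates $\mb p\,(b_0c_0)_0\,(\mb tc_1(b_0c_0)_1)$. Induction on $y$ shows the following for every $b\fo y=z$: if $c\fo u\in y$ then $m(c,b)\fo u\in z$, and if $a\fo x=y$ then $\mb tab\fo x=z$. This gives substitution of equals in atomic formulas, and then in all formulas by induction. The axioms for bounded quantifiers follow from substitution and the realizers $\mb pb\mb r$.

{\em Extensionality.} If $e\fo\forall z\,(z\in x\leftrightarrow z\in y)$, then $x^\circ=y^\circ$, and
\[ \mb p\,(\lambda b.\,e_0(\mb pb\mb r))\,(\lambda b.\,e_1(\mb pb\mb r))\fo x=y. \]

{\em Pairing and Union.} Let $\{x,y\}_A$ have label $i\mapsto\{x^\circ(i),y^\circ(i)\}$ and second component $\{\pair{\mb0,x},\pair{\mb1,y}\}$. A fixed term realizes that it is the unordered pair of $x$ and $y$. For Union, let $y$ have label $i\mapsto\bigcup x^\circ(i)$ and put $y^*=\bigcup\{u^*\mid\pair{a,u}\in x^*\}$. Then $\lambda ab.\,\mb pb\mb r\fo\forall u\in x\,\forall v\in u\,(v\in y)$.

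{\em Infinity.} Let $\dot n$ and $\dot\omega$ have the constant labels $n$ and $\omega$, and put $\dot n^*=\{\pair{\bar k,\dot k}\mid k<n\}$ and $\dot\omega^*=\{\pair{\bar n,\dot n}\mid n\in\omega\}$. It is realized that $\dot0$ is empty. If $k=n+1$, then $\mb d$ lets us compute from $\bar n$ a realizer of $\dot k=\dot n\cup\{\dot n\}$. Using successor, predecessor and substitution, we realize that the elements of $\dot\omega$ are exactly the empty set and the successors of its elements.

{\em Separation.} Let $y^\circ(i)$ be the subset of $x^\circ(i)$ that $\varphi$ defines in $M$, with the parameters evaluated at $i$, and put
\[ y^*=\{\pair{\mb pab,u}\mid\pair{a,u}\in x^*\land b\fo\varphi(u)\}. \]
By Lemma \ref{truth}, $y$ is a name. The term $\lambda c.\,\mb p(\mb pc_0\mb r)c_1$ realizes $\forall u\in y\,(u\in x\land\varphi(u))$, and $\lambda ab.\,\mb p(\mb pab)\mb r$ realizes $\forall u\in x\,(\varphi(u)\to u\in y)$.

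{\em Powerset.} Put $U=\{u\mid\exists a\,\pair{a,u}\in x^*\}$. The names $z$ with $(z\subseteq x)^\circ$ and $z^*\subseteq A\times U$ form a set $Y$. Let $y$ have label $i\mapsto\ps(x^\circ(i))\cap M$, and put $y^*=\{\mb0\}\times Y$. Suppose that $e\fo\forall v\in z\,(v\in x)$. Then
\[ w=\pair{z^\circ,\{\pair{b,u}\in A\times U\mid b\fo u\in z\}} \]
belongs to $Y$. For $\pair{c,v}\in z^*$ there is $u\in U$ with $(ec)_1\fo v=u$. Then $b=\mb pc\,((ec)_1)^-$ realizes $u\in z$, so $\mb pb(ec)_1\fo v\in w$. Conversely, $\pair{b,u}\in w^*$ implies $b\fo u\in z$. Thus $e$ yields a realizer of $z=w$, and hence of $z\in y$, independently of $z$.

{\em Collection.} Let $e\fo\forall u\in x\,\exists v\,\varphi(u,v)$. By Collection and Separation in the ambient theory, there is a set $Y$ of names such that for each $\pair{a,u}\in x^*$ some $v\in Y$ satisfies $ea\fo\varphi(u,v)$. By Lemma \ref{truth} and Collection again, some subset of $M$ contains a witness for $\varphi^M$ for every $i\in I$ and every element of $x^\circ(i)$. Choose $B\in M$ that includes this subset and contains $v^\circ(i)$ for all $v\in Y$ and $i\in I$. Let $y$ have the constant label $B$, and put $y^*=\{\mb0\}\times Y$. Then $\lambda a.\,\mb p\mb0(ea)\fo\forall u\in x\,\exists v\in y\,\varphi(u,v)$.

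{\em Set Induction.} Choose $\mb h$ with $\mb he{\downarrow}$ and $\mb hec\simeq e(\mb he)$. Let $e$ realize the hypothesis of the axiom. If $e(\mb he)\fo\varphi(u)$ for all $\pair{c,u}\in x^*$, then $\mb he\fo\forall u\in x\,\varphi(u)$, and so $e(\mb he)\fo\varphi(x)$. By induction on names, $e(\mb he)\fo\forall x\,\varphi(x)$.
\end{proof}

It follows that the realized formulas are closed under deduction in $\izf$. A realizer of the conclusion is computed from realizers of the premises, independently of the names involved.

\section{Realizing finite types}\label{types}

In this section and the next we work in $\zfc$, with $M=L$ and $I$ a singleton. Labels are identified with constructible sets. The sets $F_\sigma$ and $\F$ are those of $L$, and $A\in L$ is a reflexive pca over $\F$ in the sense of $L$. Second components of names need not be constructible.

Put $\pair{x,y}_A=\{\{x,x\}_A,\{x,y\}_A\}_A$. A fixed term realizes that this name is the ordered pair of $x$ and $y$. As in \cite{FNR}, we extend the names $\dot n$ to all types. For $f\in F_{\sigma\tau}$ let
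\[ \dot f=\pair{f,\{\pair{\bar x,\pair{\dot x,\dot y}_A}\mid x\in F_\sigma\land y=f(x)\}}, \]
and let $\dot F_\sigma=\pair{F_\sigma,\{\pair{\bar x,\dot x}\mid x\in F_\sigma\}}$.

\begin{lemma}\label{compute}
Suppose that $c\fo\forall x\in\dot F_\sigma\,\exists y\in\dot F_\tau\,\varphi(x,y)$, where $\varphi$ has arbitrary names as parameters. Then there is $f\in F_{\sigma\tau}$ such that $\mb i_{\sigma\tau}(\lambda a.\,(ca)_0)=\bar f$, and $(c\bar x)_1\fo\varphi(\dot x,\dot y)$ whenever $y=f(x)$.
\end{lemma}
\begin{proof}
For each $x\in F_\sigma$ there is a unique $y\in F_\tau$ with $(c\bar x)_0=\bar y$, and for this $y$ we have $(c\bar x)_1\fo\varphi(\dot x,\dot y)$. The function $f\colon x\mapsto y$ is constructible, because $c$, the application of $A$ and the embedding of $\F$ are. So $f\in F_{\sigma\tau}$, and reflexivity applies.
\end{proof}

The next lemma adapts \cite[Section 7]{FNR}.

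\begin{lemma}[arrow types]\label{arrow}
The formula $\forall g\,(g\in\dot F_{\sigma\tau}\leftrightarrow\fun(g,\dot F_\sigma,\dot F_\tau))$ is realized.
\end{lemma}
\begin{proof}
The formula is true of the labels. From left to right, it suffices to compute a realizer of $\fun(\dot f,\dot F_\sigma,\dot F_\tau)$ from $\bar f$. The member of $\dot f$ indexed by $\bar x$ is the pair of the members of $\dot F_\sigma$ and $\dot F_\tau$ indexed by $\bar x$ and $\bar f\bar x$. So we can realize that $\dot f$ is a total relation from $\dot F_\sigma$ to $\dot F_\tau$. If it is realized that the members indexed by $\bar x$ and $\bar z$ have the same first coordinate, then $x=z$ by Lemma \ref{truth}. The two members are then the same name, and $\mb r$ realizes their equality. This realizes that $\dot f$ is single-valued.

Conversely, from a realizer of $\fun(g,\dot F_\sigma,\dot F_\tau)$ we compute one of
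\[ \forall x\in\dot F_\sigma\,\exists y\in\dot F_\tau\,(\pair{x,y}\in g). \]
Lemma \ref{compute} lets us compute $\bar f$, for some $f\in F_{\sigma\tau}$, together with a realizer of $\dot f\subseteq g$. Provably in $\izf$, two functions with the same domain are equal if one includes the other. By the first part and soundness we obtain a realizer of $g=\dot f$. Pairing $\bar f$ with it realizes $g\in\dot F_{\sigma\tau}$.
\end{proof}

By induction on $\sigma$, it is realized that $\dot F_\sigma$ is the set of objects of type $\sigma$. Quantifiers of type $\sigma$ may therefore be read as bounded by $\dot F_\sigma$.

\begin{theorem}\label{soundplus}
If a sentence is provable in $\izf+\acft+\lpoft$, then $\zfc$ proves that it is realized.
\end{theorem}
\begin{proof}
Both schemes are true in $L$. Given a realizer $c$ of the hypothesis of $\acft$, Lemma \ref{compute} computes $\bar f$. From $\bar x$ we then compute $\bar y=\bar f\bar x$ and realizers of $\pair{\dot x,\dot y}\in\dot f$ and $\varphi(\dot x,\dot y)$. This realizes the conclusion.

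For $\lpoft$, use choice in $L$ to find $\varepsilon\in F_{(\sigma o)\sigma}$ such that $f(\varepsilon(f))=0$ whenever $f\in F_{\sigma o}$ has a zero. Given $\bar f$, test with $\mb d$ whether $\bar f(\bar\varepsilon\bar f)=\mb0$. If so, $\bar\varepsilon\bar f$ provides a witness for the first disjunct. If not, each instance $\dot f(\dot x)\neq0$ is a true negation, so by Lemma \ref{truth} every element of $A$ realizes it. A constant function then realizes the second disjunct.
\end{proof}

\section{Defining the ambient universe}\label{ambient}

Let $\EM$ be the sentence $\forall u\,\forall z\,(u\in z\lor u\notin z)$.

\begin{lemma}\label{em}
For every formula $\varphi$ with names as parameters:
\begin{itemize}
\item[(i)] $\EM\to\varphi$ is realized iff $\varphi^\circ$;
\item[(ii)] $\varphi\to\EM$ is realized iff $\varphi$ is not realized.
\end{itemize}
\end{lemma}
\begin{proof}
Take $u=\pair{\emptyset,\emptyset}$ and $z=\pair{\{\emptyset\},\emptyset}$. Then $u\in z$ is not realized because $z^*$ is empty, and $u\notin z$ is not realized by Lemma \ref{truth}. So $\EM$ has no realizer, although it is true in $L$. Both claims now follow from the clause for implication.
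\end{proof}

Consider the classical two-sorted structure $\mathfrak S$ whose individuals are the elements of $L$ and whose second sort consists of all sets $X\subseteq L$, constructible or not. Its formulas are built from $u\in v$, $u=v$ and $u\in X$ by $\neg$, $\land$ and existential quantifiers of both sorts. We translate them into the language of set theory, regarding both kinds of variables as set variables:
\begin{align*}
(u\in v)^\#&\equiv\EM\to u\in v, & (\neg\chi)^\#&\equiv\chi^\#\to\EM,\\
(u=v)^\#&\equiv\EM\to u=v, & (\chi\land\psi)^\#&\equiv\chi^\#\land\psi^\#,\\
(u\in X)^\#&\equiv\exists w\in X\,(\EM\to w=u), & (\exists\xi\,\chi)^\#&\equiv\exists\xi\,\chi^\#.
\end{align*}
Here $\xi$ is a variable of either sort. The {\em trace} of a name $x$ is the set $\{w^\circ\mid\exists a\,\pair{a,w}\in x^*\}$.

\begin{lemma}\label{translate}
Assign names to the free variables of a two-sorted formula $\chi$. Then $\chi^\#$ is realized iff $\chi$ holds in $\mathfrak S$, with the individual variables interpreted by the labels of their names and the other variables by the traces.
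\end{lemma}
\begin{proof}
Use induction on $\chi$. The atomic cases follow from Lemma \ref{em}(i), negation follows from Lemma \ref{em}(ii), and conjunction is immediate. An unbounded existential formula is realized iff one of its instances is. So it remains to observe that every $m\in L$ is the label of $\pair{m,\emptyset}$, and that every set $X\subseteq L$ is the trace of
\[ \pair{L_\alpha,\{\pair{\mb0,\pair{m,\emptyset}}\mid m\in X\}} \]
for large enough $\alpha$.
\end{proof}

\begin{definition}
$\Gamma$ is the class of infinite regular cardinals $\kappa$ with $2^\kappa>\kappa^+$, computed in the ambient universe.
\end{definition}

\begin{corollary}\label{theta}
There is a formula $\vartheta(x,v)$ of set theory such that, for all names $x$ and $v$, $\vartheta(x,v)$ is realized iff $\rk(x^\circ)<\kappa\leq\rk(v^\circ)$ for some $\kappa\in\Gamma$.
\end{corollary}
\begin{proof}
Rank is definable in $L$ and absolute. Every relation between ordinals is a subset of $L$, so $\mathfrak S$ can express that $\kappa$ is regular and that $\lambda=\kappa^+$, both in the ambient sense. Moreover, $2^\kappa>\lambda$ holds iff no $Z\subseteq\lambda\times\kappa$ has every subset of $\kappa$ among its sections. Thus $\Gamma$ is definable in $\mathfrak S$ without parameters. Apply Lemma \ref{translate}.
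\end{proof}

We shall use the following sentence as a hypothesis on the ambient universe:
\[ \tag{$*$} \Gamma\text{ is unbounded, and no limit point of }\Gamma\text{ has cofinality }\omega\text{ in }L. \]
Section \ref{forcing} shows that $\zfc+(*)$ is consistent if $\zf$ is.\footnote{A reader who accepts $0^\sharp$ can skip that section and let $\Gamma$ be the class of uncountable cardinals, all of which are then regular in $L$.}

\section{Choice rules}

\subsection{Countable choice}

With $\vartheta$ as in Corollary \ref{theta}, define
\begin{align*}
R(x,y)&\ \equiv\ \exists v\,\vartheta(x,v)\to\exists v\in y\,\vartheta(x,v),\\
\varphi(n,s)&\ \equiv\ s\text{ is a function on }n+1\ \land\ \forall k\in n\,R(s(k),s(k+1)),\\
\psi(f)&\ \equiv\ f\text{ is a function on }\omega\ \land\ \forall n\in\omega\,\varphi(n,f(n)).
\end{align*}

\begin{lemma}\label{premise}
$\czf+\sep$ proves $\forall x\,\exists y\,R(x,y)$ and $\forall n\in\omega\,\exists s\,\varphi(n,s)$.
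\end{lemma}
\begin{proof}
Given $x$, form $b=\{z\in\{\emptyset\}\mid\exists v\,\vartheta(x,v)\}$ by Separation. Then $\forall z\in b\,\exists v\,\vartheta(x,v)$, so Collection gives $y$ with $\forall z\in b\,\exists v\in y\,\vartheta(x,v)$. This says that $R(x,y)$. The second claim follows by induction on $n$: start with $\{\pair{0,\emptyset}\}$, and extend $s$ by some $y$ with $R(s(n),y)$.
\end{proof}

\begin{lemma}[$\zfc+(*)$]\label{conclusion}
In the interpretation of Section \ref{types}, $\exists f\,\psi(f)$ is not realized.
\end{lemma}
\begin{proof}
For an ordinal $\xi$, let $\gamma(\xi)$ be the least element of $\Gamma$ above $\xi$. We first claim that for all names $x,y$,
\begin{equation}\label{step}
\text{if $R(x,y)$ is realized, then }\gamma(\rk(x^\circ))<\gamma(\rk(y^\circ)).
\end{equation}
Put $\kappa=\gamma(\rk(x^\circ))$. By Corollary \ref{theta}, $\vartheta(x,\pair{\kappa,\emptyset})$ is realized. Hence so is $\exists v\in y\,\vartheta(x,v)$. This gives $\pair{a,v}\in y^*$ with $\kappa\leq\rk(v^\circ)$. Since $v^\circ\in y^\circ$, we get $\kappa<\rk(y^\circ)$, and \eqref{step} follows.

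Now suppose that $\psi(f)$ is realized for a name $f$. By soundness, so is
\[ \forall n\in\dot\omega\,\forall k\in n\,\exists x\,\exists y\,(x=f(n)(k)\land y=f(n)(k+1)\land R(x,y)). \]
By Lemma \ref{truth}, $f^\circ\in L$ is a function on $\omega$ whose $n$-th value is a function on $n+1$. Moreover, for all $k<n$ there are names $x,y$ with labels $f^\circ(n)(k)$ and $f^\circ(n)(k+1)$ such that $R(x,y)$ is realized. The set
\[ X=\{\rk(f^\circ(n)(k))\mid k\leq n<\omega\} \]
belongs to $L$ and is countable there. By \eqref{step}, $\gamma$ takes at least $n+1$ values on $X$ for every $n$, so it takes infinitely many.

Choose $\xi_0,\xi_1,\ldots\in X$ such that the values $\gamma(\xi_j)$ increase strictly. Then $\xi_j<\gamma(\xi_j)\leq\xi_{j+1}$ for all $j$. So $\delta=\sup_j\xi_j$ is a limit point of $\Gamma$. But $X\cap\delta$ is cofinal in $\delta$, belongs to $L$ and is countable in $L$. This contradicts $(*)$.
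\end{proof}

\begin{theorem}[failure of the rule of countable choice]\label{failure}
$\czf+\sep$ proves $\forall n\in\omega\,\exists s\,\varphi(n,s)$. If $\zf$ is consistent, then $\izf+\acft+\lpoft$ does not prove $\exists f\,\psi(f)$.
\end{theorem}
\begin{proof}
The first claim is Lemma \ref{premise}. Suppose that $\izf+\acft+\lpoft$ proves $\exists f\,\psi(f)$. By Theorem \ref{soundplus} and Lemma \ref{conclusion}, $\zfc+(*)$ is inconsistent. By Theorem \ref{con} below, so is $\zf$.
\end{proof}

\begin{remark}
Classical $\zf$ proves $\exists f\,\psi(f)$ without any choice: at each step take the least $V_\alpha$ with $R(x,V_\alpha)$.
\end{remark}

\begin{corollary}
Assume that $\zf$ is consistent, and let $T$ lie between $\czf+\sep$ and $\izf+\acft+\lpoft$.
\begin{itemize}
\item[(i)] For every finite type $\sigma$, $T$ is not closed under the rule obtained from $\rcw$ by putting $F_\sigma$ in place of $\omega$.
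\item[(ii)] $T$ proves $\forall x\,\exists y\,R(x,y)$, but does not prove that there is a function $g$ on $\omega$ with $\forall n\in\omega\,R(g(n),g(n+1))$. So the rule of dependent choice for class relations fails too.
\end{itemize}
\end{corollary}
\begin{proof}
(i) Using constant functions and evaluation, define by induction on $\sigma$ maps $e\colon\omega\to F_\sigma$ and $d\colon F_\sigma\to\omega$ with $d\circ e=\mathrm{id}$. Then $T\vdash\forall x^\sigma\,\exists s\,\varphi(d(x),s)$, and a choice function $g$ for this statement would satisfy $\psi(g\circ e)$.

(ii) Given such a $g$, the function $f(n)=g\res(n+1)$ satisfies $\psi(f)$.
\end{proof}

\subsection{Choice with an unrestricted premise}

\begin{theorem}\label{positive}
For every formula $\chi(x,y)$, $\izf$ is closed under the rules
\[ \frac{\forall x\,\exists y\,\chi(x,y)}{\forall I\,\exists f\,(f\text{ is a function on }I\land\forall x\in I\,\chi(x,f(x)))} \]
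and
\[ \frac{\forall x\subseteq\omega\,\exists y\,\chi(x,y)}{\exists f\,(f\text{ is a function on }\ps(\omega)\land\forall x\subseteq\omega\,\chi(x,f(x)))}. \]
\end{theorem}
\begin{proof}
Suppose that $\izf\vdash\forall x\,\exists y\,\chi(x,y)$, and argue in $\izf$. Given a set $I$, use the interpretation with this $I$, with $M=V$ and with Kleene's first algebra. Give any further parameters of $\chi$ names with constant labels. The pair $x=\pair{\mathrm{id}_I,\emptyset}$ is a name. By soundness, $\chi(x,y)$ is realized for some name $y$. Lemma \ref{truth} gives $\forall i\in I\,\chi(i,y^\circ(i))$, so $f=y^\circ$ works.

For the second rule, apply the first to $\chi(x\cap\omega,y)$ and take $I=\ps(\omega)$.
\end{proof}

\section{A construction of the ambient universe by class forcing}\label{forcing}

It remains to prove that $(*)$ is consistent. We work over a ground model of $\zfc+V=L$. Let $S$ be the class of ordinals whose cofinality in this model is not $\omega$, so that $S$ contains $0$ and all successor ordinals. The main task is to add a closed unbounded subclass of $S$ while preserving $\zfc$. We add a closed unbounded subset of $S\cap\kappa$ for every successor cardinal $\kappa$ as well. The set added at $\nu$ will guide the construction of descending sequences of conditions above $\nu$.

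\subsection{The conditions}

Let $K$ be the class of cardinals $\aleph_{\alpha+1}$. We add a coordinate $\infty$ above all ordinals. For $\kappa=\infty$, the class of ordinals takes the place of $\kappa$, and ``of size $<\kappa$'' means ``a set''. A set of ordinals is {\em closed} if it contains the supremum of each of its nonempty subsets. In this section $\Vdash$ denotes forcing, and a {\em name} for a set of ordinals is a set $\dot c$ of pairs $(\xi,s)$, with value $\dot c^G=\{\xi\mid\exists s\in G\ (\xi,s)\in\dot c\}$.

\begin{definition}
We define $P_\theta$ by recursion on $\theta$, and put $P_\infty=\bigcup_\theta P_\theta$. An element of $P_\theta$ is a function $p$ on an initial segment of $K\cap\theta$ such that, for each $\kappa\in\dom p$, we have $p\res\kappa\in P_\kappa$ and $p(\kappa)=(h^p_\kappa,\dot c^p_\kappa)$, where:
\begin{itemize}
\item[(a)] $h^p_\kappa<\kappa$, and $\dot c^p_\kappa\subseteq\kappa\times P_\kappa$ has size $<\kappa$;
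\item[(b)] $p\res\kappa$ forces in $P_\kappa$ that $\dot c^p_\kappa$ is a closed subset of $S$ with largest element $h^p_\kappa$.
\end{itemize}
A condition of $\PP$ is an element of $P_\infty$, possibly with one more coordinate $p(\infty)$ satisfying (a) and (b) for $\kappa=\infty$. In all these forcings, $q\leq p$ means that $\dom p\subseteq\dom q$ and
\[ q\res\kappa\Vdash\dot c^q_\kappa\text{ end-extends }\dot c^p_\kappa\qquad\text{for all }\kappa\in\dom p. \]
\end{definition}

Let $\theta$ be an ordinal, $p$ a condition, and $r\leq p\res\theta$ in $P_\theta$. Write $r\wedge p$ for $r$ together with the coordinates of $p$ from $\theta$ on. This is a condition, and a greatest lower bound of $r$ and $p$. Hence $P_\theta$ is a complete suborder of all the later forcings. At the coordinate $\infty$, forcing is understood in any $P_\theta$ large enough to contain the conditions involved. The statements forced are absolute, so the choice of $\theta$ does not matter.

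\begin{lemma}\label{size}
$|P_{\kappa^+}|\leq\kappa$ for every $\kappa\in K$.
\end{lemma}
\begin{proof}
We show by induction that $|P_\kappa|\leq\kappa$ and that the coordinate $\kappa$ has at most $\kappa$ possible values. Let $\kappa=\mu^+$. There are at most $\mu$ earlier coordinates, each with at most $\mu$ values, so $|P_\kappa|\leq2^\mu=\kappa$. By (a), there are at most $\kappa^{<\kappa}=\kappa$ values at $\kappa$.
\end{proof}

The domain of a condition can be enlarged by giving the new coordinates the value $(0,\{(0,\emptyset)\})$. Also, any successor ordinal between $h^p_\kappa$ and $\kappa$ can be put on top of $\dot c^p_\kappa$. So for generic $G$, the union $c_\kappa$ of the sets $(\dot c^p_\kappa)^G$ with $p\in G$ is included in $S$, and is closed and unbounded in $\kappa$. This applies to $\kappa=\infty$ too.

\subsection{Reducing dense classes}

\begin{lemma}\label{reduce}
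Let $p\in\PP$ and $\nu\in K\cap\dom p$, and put $Q=\{r\in P_{\nu^+}\mid r\leq p\res\nu^+\}$. Let $(D_\xi)_{\xi<\nu}$ be a definable sequence of dense open subclasses of $\PP$. Then there is $q\leq p$ with $q\res\nu^+=p\res\nu^+$ such that, for every $\xi<\nu$, the set $\{r\in Q\mid r\wedge q\in D_\xi\}$ is dense in $Q$.
\end{lemma}
\begin{proof}
Let $\dot c$ be the $P_{\nu^+}$-name for $c_\nu\cup\{0,\nu\}$, which is forced to be a closed subset of $S$. Fix $t\colon\nu\to\nu$ that takes each value at unboundedly many successor ordinals.

We begin with a remark on the size of names. Let $\kappa>\nu$ be a coordinate, let $\dot x\subseteq\kappa\times P_\kappa$ have size $<\kappa$, and let $r\in Q$. The name
\[ \{(\xi,r'\wedge s)\mid(\xi,s)\in\dot x,\ r'\in Q,\ r'\leq r,\ r'\leq s\res\nu^+\} \]
has value $\dot x^G$ if $r\in G$, and is empty otherwise. By Lemma \ref{size} and the regularity of $\kappa$, a union of at most $\nu$ such names has size $<\kappa$. The names in \eqref{succ} and \eqref{lim} below are formed in this way, so they satisfy (a). In those formulas, a name at a missing coordinate counts as empty.

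We construct conditions $p_j$ for $j\in S\cap(\nu+1)$, with $p_0=p$ and $p_j\res\nu^+=p\res\nu^+$. All choices are made using the well-ordering of $L$. Writing $p_j(\kappa)=(h^j_\kappa,\dot c^j_\kappa)$, we require the following for $i<j$ in $S$ and $\kappa>\nu$ in $\dom p_i$:
\begin{itemize}
\item[(A)] $\dom p_i\subseteq\dom p_j$ and $h^i_\kappa<h^j_\kappa$;
\item[(B)] $p_j\res\kappa$ forces that if $i\in\dot c$, then $\dot c^j_\kappa$ end-extends $\dot c^i_\kappa$.
\end{itemize}
For successor $j$ we also require:
\begin{itemize}
\item[(C)] $\{r\in Q\mid r\wedge p_j\in D_{t(j)}\}$ is dense in $Q$.
\end{itemize}
By (B), $r\wedge p_j\leq p_i$ whenever $r\in Q$ forces $i\in\dot c$. In the same way, (B) at the coordinates below $\kappa$ shows that for $P_\kappa$-generic $G$,
\begin{equation}\label{filter}
\text{if $p_j\res\kappa\in G$ and $i\in\dot c^G\cap j$, then $p_i\res\kappa\in G$.}
\end{equation}
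For $\kappa=\infty$, here and below, $G$ is generic for a large enough $P_\theta$.

\smallskip
{\em Successor step.} As $j$ is a successor, $\dot c\cap j$ is forced to have a largest element, and this element lies in $S$. There are densely many $r\in Q$ for which we can find $m_r$ and $q_r$ with
\[ r\Vdash\max(\dot c\cap j)=m_r,\qquad q_r\in D_{t(j)},\qquad q_r\leq p_{m_r},\qquad q_r\res\nu^+=r. \]
Indeed, extend a given element of $Q$ to some $r'$ that decides the maximum to be $m$, extend $r'\wedge p_m$ into $D_{t(j)}$, and restrict the result to $\nu^+$. Take a maximal antichain $B\subseteq Q$ of such $r$. By Lemma \ref{size}, $|B|\leq\nu$.

Let $\dom p_j$ be the union of the domains of the $q_r$ with $r\in B$ and of the earlier $p_i$. For $\kappa>\nu$ in this union, let $h^j_\kappa<\kappa$ be a successor ordinal above all the $h^{q_r}_\kappa$ and $h^i_\kappa$. Let $\dot c^j_\kappa$ be a name with value
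\begin{equation}\label{succ}
\{h^j_\kappa\}\cup\bigcup\{(\dot c^{q_r}_\kappa)^G\mid r\in B\cap G\}.
\end{equation}

We check by induction on $\kappa$ that $p_j$ is a condition and that $r\wedge p_j\leq q_r$ for $r\in B$. Let $G$ contain $p_j\res\kappa$, and let $r$ be the unique element of $B\cap G$. By the induction hypothesis, $q_r\res\kappa\in G$. So $(\dot c^{q_r}_\kappa)^G$ is empty or a closed subset of $S$ with largest element $h^{q_r}_\kappa$, and \eqref{succ} end-extends it by a single point of $S$. This completes the induction.

Now (A) is clear, and (C) holds because $D_{t(j)}$ is open. For (B), take $G$ and $r$ as above and let $i\in\dot c^G\cap j$. Then $i\leq m_r$ and $p_{m_r}\res\kappa\in G$. Under $G$, each of the names $\dot c^j_\kappa$, $\dot c^{q_r}_\kappa$, $\dot c^{m_r}_\kappa$, $\dot c^i_\kappa$ end-extends the next. The last step is trivial if $i=m_r$, and is (B) for $i<m_r$ otherwise.

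\smallskip
{\em Limit step.} Let $j\in S$ be a limit ordinal, so that $j$ has uncountable cofinality. Let $\dom p_j$ be the union of the earlier domains. For $\kappa>\nu$ in this union put $h^j_\kappa=\sup_{i<j}h^i_\kappa$, and let $\dot c^j_\kappa$ be a name with value
\begin{equation}\label{lim}
\{h^j_\kappa\}\cup\bigcup\{(\dot c^i_\kappa)^G\mid i\in\dot c^G\cap j\}.
\end{equation}
Since $j\leq\nu<\kappa$, we have $h^j_\kappa<\kappa$. The sequence of the $h^i_\kappa$ lies in the ground model and increases strictly by (A). So $h^j_\kappa$ has the same cofinality as $j$, and therefore $h^j_\kappa\in S$. Also, (A) holds for $j$.

We check (b) and (B) by induction on $\kappa$. Let $G$ contain $p_j\res\kappa$. By \eqref{filter}, $p_i\res\kappa\in G$ for every $i\in\dot c^G\cap j$. Hence the nonempty sets $(\dot c^i_\kappa)^G$ in \eqref{lim} are closed subsets of $S$ with largest elements $h^i_\kappa$. By (B) at earlier stages, they form a chain under end-extension. If $\dot c^G\cap j$ has a largest element, the union of this chain is its last member or is empty. Otherwise $\dot c^G\cap j$ is cofinal in $j$, because $\dot c^G$ is closed, and the union is closed and unbounded in $h^j_\kappa$. In both cases \eqref{lim} is a closed subset of $S$ with largest element $h^j_\kappa$, and it end-extends every member of the chain.

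\smallskip
Finally, put $q=p_\nu$. Then $q\leq p$ by (B), since $0\in\dot c$ is forced. Given $\xi<\nu$ and $r\in Q$, choose a successor ordinal $j$ with $h^r_\nu<j<\nu$ and $t(j)=\xi$. Extend $r$ so that it forces $j\in\dot c$. By (C), extend it further so that $r\wedge p_j\in D_\xi$. By (B) we have $r\wedge q\leq r\wedge p_j$, and so $r\wedge q\in D_\xi$.
\end{proof}

\subsection{The model}

A class forcing is {\em pretame} if, for every condition $p$ and every definable set-indexed sequence of dense classes $D_\xi$, there are $q\leq p$ and a set sequence of sets $d_\xi\subseteq D_\xi$, each predense below $q$. We use the following theorem \cite[Section 2.2]{Fr00}; see also \cite{HKS18}. For a pretame forcing over a model of $\zfc+V=L$, the forcing theorem holds, and every generic extension satisfies $\zfc$ without Powerset, with the generic filter allowed as a predicate in the schemes.

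\begin{lemma}\label{club}
If $G$ is $\PP$-generic, then $(L[G],G)$ satisfies $\zfc$, and $c_\infty$ is a closed unbounded class of ordinals none of which has cofinality $\omega$ in $L$.
\end{lemma}
\begin{proof}
In the situation of Lemma \ref{reduce}, the set $d_\xi=\{r\wedge q\mid r\in Q\}\cap D_\xi$ is predense below $q$. For if $s\leq q$, pick $r\leq s\res\nu^+$ with $r\wedge q\in D_\xi$; then $r\wedge s$ extends both $s$ and $r\wedge q$. Since $\nu$ can be taken arbitrarily large, $\PP$ is pretame. (For dense classes that are not open, pass to their downward closures and then choose an element of $D_\xi$ above each element of $d_\xi$.)

For Powerset, let $\nu\in K$ and let $\dot x$ be a $\PP$-name for a subset of $\nu$. Let $D_\xi$ consist of the conditions that decide $\xi\in\dot x$. By density, $G$ contains a condition $q$ as in Lemma \ref{reduce}. Then $\dot x^G$ is the value of
\[ \{(\xi,r)\in\nu\times Q\mid r\wedge q\Vdash\xi\in\dot x\}. \]
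So every subset of $\nu$ in $L[G]$ is the value of a constructible subset of $\nu\times P_{\nu^+}$. By Replacement, $\ps(\nu)$ exists. Every set in $L[G]$ is the image of a set of constructible names, so it can be injected into some $\nu\in K$. Powerset follows. The claim about $c_\infty$ was noted after Lemma \ref{size}.
\end{proof}

\begin{theorem}\label{con}
If $\zf$ is consistent, then so is $\zfc+(*)$.
\end{theorem}
\begin{proof}
With its definable classes, the model $(L[G],G)$ of Lemma \ref{club} satisfies G\"odel--Bernays set theory with global choice. We apply two standard class forcings, both of which preserve that theory. First force the generalized continuum hypothesis \cite{J74}. In the resulting model put
\[ \Delta=\{|\alpha|^+\mid\alpha\in c_\infty\land\alpha\geq\omega\}. \]
This class is unbounded. Each of its limit points is a limit point of $c_\infty$, and so belongs to $S$.

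Next apply Easton's theorem \cite{E70}: under the generalized continuum hypothesis, if $E$ is a weakly increasing class function from the infinite regular cardinals to cardinals with $\mathrm{cf}(E(\kappa))>\kappa$, then in some cofinality-preserving extension $2^\kappa=E(\kappa)$ for all regular $\kappa$. Take $E(\kappa)=\kappa^{++}$ for $\kappa\in\Delta$, and $E(\kappa)=\kappa^+$ otherwise. In the final model $\Gamma=\Delta$. None of the three forcings changes $L$, so this model satisfies $(*)$.
\end{proof}

\end{document}
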